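\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,mathrsfs,parskip,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\M{\mathsf{M}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\X{\mathbb{X}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\sH{\mathscr{H}}
\def\Ok{\mathsf{O}_\kappa}
\def\Qk{\mathsf{Q}_\kappa}
\def\pk{\pi_\kappa}
\def\gd{\operatorname{grad}}
\def\div{\operatorname{div}}
\def\Rp{\operatorname{Re}}
\def\Ip{\operatorname{Im}}
\def\sg{\operatorname{sign}}

\begin{document}

\title[A corrected generation theorem on singular manifolds]{Singular elliptic operators on manifolds with singularities: a corrected generation theorem with a short proof}
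\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Y.~Shao's article arXiv:1502.06696 asserts that certain singular elliptic operators generate analytic semigroups in every power weighted $L_p$-space, with a weighted Sobolev space as domain. This assertion is false, already for the Laplacian on an interval. We add a positivity condition and give a short proof of the corrected theorem, for tensor fields of every type and all $1<p<\infty$. For scalar operators without lower order terms on manifolds without boundary, we determine exactly the weights for which the original assertion holds.
\end{abstract}
\maketitle

\section{\bf Introduction}

This article is concerned with the operators
\begin{equation}\label{A}
\cA u:=-\div(\rho^{2-\lambda}\gd u)+\nabla_{a_1}u+a_0u,\qquad \lambda\geq0,
\end{equation}
on a {\em singular manifold} $(\M,g;\rho)$ in the sense of H.~Amann \cite{Ama13}. The function $\rho\leq1$ tends to zero at the singularities, and $u$ is a section of the bundle $V$ of complex $(\sigma,\tau)$-tensors. We ask when $-\cA$ generates a strongly continuous analytic semigroup on a weighted $L_p$-space with the natural weighted Sobolev space as its domain, in symbols,
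\begin{equation}\label{gen}
\cA\in\cH\big(\mathring W^{2,\lambda'-\lambda}_p(\M,V),L^{\lambda'}_p(\M,V)\big).
\end{equation}

Put $\M_r:=\{\rho<r\}$ and $S_t:=\{\rho=t\}$. The main theorem of Y.~Shao \cite[Theorem~5.18]{Shao} assumes $\lambda\neq1$ and the following two conditions.
\begin{itemize}
\item[(E)] For some $r\in(0,1]$, we have $|\nabla\rho|\sim1$ and $|\Delta\rho|\leq C$ on $\M_r$, and $S_t$ is compact for $0<t<r$.
\item[(A1)] The vector field $b_1:=\rho^{\lambda-1}a_1$ and the function $b_0:=\rho^\lambda a_0$, both possibly complex, are measurable and bounded.
\end{itemize}
Its part (a) says that $\M$ has $\sH_\lambda$-ends, a notion recalled in Section~4.1. Its part (b) says that \eqref{gen} holds for every $\lambda'\in\R$ and $1<p<\infty$, with $V=\C$ unless $p=2$.

{\em Part (b) is false, so the theorem cannot be proved as stated.} Let $\M=\Omega\subset\R^m$ be a smooth bounded open set, for instance $(0,1)$, and let $\rho$ equal the distance to $\partial\Omega$ near $\partial\Omega$. This is the setting of \cite[Section~6.2]{Shao}, and (E) holds. Take $\cA=-\Delta$, $\lambda=2$ and $\lambda'=0$. The base space in \eqref{gen} is $L_p(\Omega)$. The proposed domain is the completion of $C_c^\infty(\Omega)$ in the norm
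$$\|\rho^{-2}u\|_p+\|\rho^{-1}\nabla u\|_p+\|\nabla^2u\|_p.$$
By integration by parts and density, every $u$ in this domain satisfies
\begin{equation}\label{counter}
\int_\Omega(\mu u-\Delta u)\,e^{\sqrt\mu\,x_1}\,dx=0,\qquad\mu\in\C.
\end{equation}
Hence $\mu-\Delta$ is not surjective for any $\mu$, and \eqref{gen} fails for every $p$. We locate the faulty step of \cite{Shao} in Remark~\ref{error}.

What is missing is a positivity condition near the singularities, called (A2) below. Our main result, Theorem~\ref{main}, proves \eqref{gen} under (A2), and without it when $\lambda=0$. It covers every $V$ and $p$, and also $\lambda=1$. For $a_1=a_0=0$ and $\lambda>0$, it applies when
\begin{equation}\label{range}
\min\{1,\lambda\}<\lambda'+\tau-\sigma+1/p<\max\{1,\lambda\}.
\end{equation}
In the scalar case with $\lambda\neq1$, we show that \eqref{range} is necessary on every manifold without boundary that satisfies (E) and $\inf\rho=0$. For general lower order terms we claim only sufficiency. We also prove part (a), under a proviso on $\partial\M$ which is tacit in \cite{Shao} and is automatic when $\partial\M$ is empty or compact.

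The argument in \cite{Shao} passes through sectorial forms, a complex conjugation, the gluing of ends, $L_\infty$-contractivity, duality and Stein interpolation. It then identifies the domain by means of Amann's theorem for $\lambda=0$ \cite{Ama13b}. Our proof of generation needs none of these. The Euclidean resolvent estimate, summed over the charts, gives the required inequality up to a term of order zero, and an integration by parts bounds that term. The simplification comes from integrating by parts with the weight of the {\em domain} instead of the weight of the base space. This yields the resolvent estimate and the domain together, directly in $L_p$.

The ingredients have Euclidean precedents. The scheme of localization followed by a zero order estimate is that of N.V.~Krylov \cite{Kry99}, who found the sharp range of weights for the heat equation in a half space. It was carried over to domains in \cite{KimKry} and combined with superharmonic weights by J.~Seo \cite{Seo}; see also \cite{LinVer}. The closest semigroup result we know is due to G.~Metafune, N.~Okazawa, M.~Sobajima and C.~Spina \cite[Section~4]{MOSS}, for scale invariant operators on $\R^N\setminus\{0\}$. The power substitution, the test function and the quadratic condition used below all appear there. Their proof uses sectoriality for large potentials, a perturbation theorem and Rellich inequalities. Degenerate equations with rough coefficients in a half space are treated in \cite{DPT,DonRyu}, and equations with a large potential and arbitrary power weights in \cite{KimRyu}. Our contribution is the correction of \cite{Shao}, with a short proof and a sharpness result in the generality of that article. We know of no earlier correction.

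Section~2 introduces the function spaces and lists the classical results that we quote. Section~3 proves a resolvent estimate on any singular manifold with $\rho\leq1$. In Section~4 we deduce the main theorem and discuss its sharpness. Section~5 returns to two applications considered in \cite{Shao}.

\textbf{Assumptions on manifolds:}
Throughout, $(\M,g)$ is a smooth $m$-dimensional Riemannian manifold, possibly with boundary, and $\rho\in C^\infty(\M,(0,1])$. That $(\M,g;\rho)$ is a singular manifold means that there is a countable atlas $(\Ok,\varphi_\kappa)$ as follows. Each $\varphi_\kappa$ maps $\Ok$ onto $\Qk:=(-1,1)^m\cap\X_\kappa$, where $\X_\kappa$ is $\R^m$ or $\mathbb H^m:=[0,\infty)\times\R^{m-1}$. With $\psi_\kappa:=\varphi_\kappa^{-1}$ and $\rho_\kappa:=\rho(\psi_\kappa(0))$, we require, uniformly in $\kappa$:
\begin{itemize}
\item[(M1)] The cover $(\Ok)$ has finite multiplicity, and for some $\theta<1$ the shrunken patches $\psi_\kappa(\theta\Qk)$ cover $\M$.
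\item[(M2)] $\psi_\kappa^*(g/\rho^2)$ is comparable to the Euclidean metric, and $\psi_\kappa^*\rho/\rho_\kappa\sim1$.
\item[(M3)] The transition maps, $\psi_\kappa^*(g/\rho^2)$ and $\psi_\kappa^*\rho/\rho_\kappa$ have bounded derivatives of each order.
\end{itemize}
If this holds with $\rho=1$, then $(\M,g)$ is called {\em uniformly regular}. By (M2) and (M3),
\begin{equation}\label{rho}
|\nabla\rho|+\rho|\nabla^2\rho|\leq C.
\end{equation}
The metric $g/\rho^2$ is complete, since its balls of a fixed small radius are relatively compact. In this metric the patches have bounded diameter and volume bounded below, so a compact set meets only finitely many of them. We fix $\pk\in C_c^\infty(\Ok,[0,1])$ with $\sum_\kappa\pk^2=1$ and $\psi_\kappa^*\pk$ uniformly bounded in $C^2$; see \cite[Lemma~3.2]{Ama13}.

\textbf{Notations:}
We always assume $1<p<\infty$ and $\lambda\geq0$. The Levi-Civita connection $\nabla$, the Hermitian product $(\cdot|\cdot)$ and the norm $|\cdot|$ on tensors are those of $g$. We extend $\nabla_Y$ complex linearly in $Y$. The relation $f\sim h$ means $f/C\leq h\leq Cf$. Numbered references to \cite{Shao} are to its arXiv version.

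\section{\bf Preliminaries}

\subsection{\bf Weighted function spaces}
Let $\cD_0$ consist of the smooth, compactly supported sections of $V$ which vanish on $\partial\M$. The spaces $L_p^\vartheta(\M,V)$ and $\mathring W_p^{2,\vartheta}(\M,V)$ are the completions of $\cD_0$ in the norms
$$\|u\|_{k,p;\vartheta}:=\Big(\sum_{j=0}^k\int_\M|\rho^{\vartheta+j+\tau-\sigma}\nabla^ju|^p\,dV_g\Big)^{1/p}$$
with $k=0$ and $k=2$, respectively.

\begin{remark}
For $\partial\M=\emptyset$ these are exactly the spaces of \cite{Shao}. Otherwise the circle stands for the Dirichlet condition, which is how it is used in \cite[Section~6.1]{Shao}. The literal definition in \cite[Section~2.2]{Shao} would make the normal derivative vanish too. Then \eqref{counter} would rule out \eqref{gen} even for $\M=[0,1]$ and $\rho=1$.
\end{remark}

It is convenient to work with one fixed weight. Put $d\nu:=\rho^{-1}dV_g$ and
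$$\|v\|_{(k)}:=\Big(\sum_{j=0}^k\int_\M|\rho^j\nabla^jv|^p\,d\nu\Big)^{1/p},\qquad k=0,1,2,$$
and let $F_k$ be the completion of $\cD_0$ in this norm.

We identify a section over $\Ok$ with its components on $\Qk$. The Christoffel symbols of $g$ are those of $\rho_\kappa^{-2}g$, so they are uniformly bounded in $C^1(\Qk)$. Hence the norm $\|v\|_{(k)}$ taken over $\Ok$ is uniformly equivalent to $c_\kappa\|v\|_{W^k_p(\Qk)}$, where $c_\kappa:=\rho_\kappa^{\sigma-\tau+(m-1)/p}$ does not depend on $k$. Finite multiplicity and the identity $v=\sum_\kappa\pk(\pk v)$ now give
\begin{align}
\Big\|\sum_\kappa v_\kappa\Big\|_{(k)}^p&\leq C\sum_\kappa c_\kappa^p\|v_\kappa\|^p_{W^k_p(\Qk)}\qquad\text{if }\operatorname{supp}v_\kappa\subset\Ok,\label{sum}\\
\|v\|_{(k)}^p&\sim\sum_\kappa c_\kappa^p\|v\|^p_{W^k_p(\Qk)}\sim\sum_\kappa c_\kappa^p\|\pk v\|^p_{W^k_p(\X_\kappa)}.\label{loc}
\end{align}

\subsection{\bf Classical results}
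The only elliptic theory we quote is the unweighted Euclidean resolvent estimate, which goes back to S.~Agmon; see \cite[Section~3.1.1]{Lun}.

\begin{prop}\label{euclid}
Let $\X\in\{\R^m,\mathbb H^m\}$ and $L=-a^{ij}\partial_i\partial_j$. Suppose that $(a^{ij})$ is real and symmetric, has eigenvalues in $[1/\Lambda,\Lambda]$, and is $\Lambda$-Lipschitz on $\X$. There are $\omega_0,C\geq1$, depending only on $m,p,\Lambda$, such that for $\Rp\zeta\geq\omega_0$ the operator $\zeta+L$ maps $\{w\in W^2_p(\X):w|_{\partial\X}=0\}$ bijectively onto $L_p(\X)$, and
$$\|w\|_{W^2_p}+|\zeta|^{1/2}\|w\|_{W^1_p}+|\zeta|\,\|w\|_{L_p}\leq C\|(\zeta+L)w\|_{L_p}.$$
\end{prop}

Coefficients given on $\Qk$ are extended to $\X_\kappa$ by composing with the nearest point projection onto the closure of $\Qk$. This preserves $\Lambda$.

We also use three facts from functional analysis. In the first two, $E_0$ and $E_1$ are Banach spaces. The third is needed only for sharpness.
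\begin{itemize}
\item[(F1)] Let $T_t:E_1\to E_0$, $0\leq t\leq t_0$, be an affine family of bounded operators with $\|u\|_{E_1}\leq C\|T_tu\|_{E_0}$ for all $t$ and $u$. If $T_{t_0}$ is onto, so is $T_0$ \cite[Theorem~5.2]{GT}.
\item[(F2)] Let $E_1\hookrightarrow E_0$ densely, let $A:E_1\to E_0$ be bounded, and let $\omega>0$. If $\mu+A$ is onto and $\|u\|_{E_1}+|\mu|\|u\|_{E_0}\leq C\|(\mu+A)u\|_{E_0}$ for all $\Rp\mu\geq\omega$, then $A\in\cH(E_1,E_0)$ \cite[Theorem~I.1.2.2]{Ama95}.
\item[(F3)] If a linear operator is bounded from $L_p^\vartheta(\M)$ to $L_p^{\vartheta-\lambda}(\M)$ for two values of $\vartheta$, then it is so for all values between them \cite{SW}.
\end{itemize}

\section{\bf $L_p$-theory on singular manifolds}

Condition (E) is not assumed in this section. We consider
\begin{equation}\label{B}
\cB v:=-\rho\div(\rho\gd v)+\rho\nabla_Yv+qv,
\end{equation}
where the complex vector field $Y$ and the complex function $q$ are measurable and bounded. By \eqref{rho}, $\cB$ is bounded from $F_2$ to $F_0$.

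\subsection{\bf Localization}

\begin{lem}\label{local}
\begin{itemize}
\item[(a)] There is $C$ such that for all $v\in F_2$ and $\Rp\mu\geq0$
$$\|v\|_{(2)}+|\mu|\,\|\rho^\lambda v\|_{(0)}\leq C\big(\|(\mu\rho^\lambda+\cB)v\|_{(0)}+\|v\|_{(0)}\big).$$
\item[(b)] The operator $t+\cB:F_2\to F_0$ is onto for all large $t>0$.
\end{itemize}
\end{lem}
\begin{proof}
On $\Qk$ write $\cB=L_\kappa+P_\kappa$, where $L_\kappa:=-\rho^2g^{ij}\partial_i\partial_j$ acts on each component separately. By (M2) and (M3), $P_\kappa$ and the commutator $[\cB,\pk]$ are first order systems with uniformly bounded coefficients. Put $\ell_\kappa:=(\rho_\kappa/\rho)^\lambda$. Proposition~\ref{euclid} applies to both $L_\kappa$ and $\ell_\kappa L_\kappa$, with $\Lambda$ independent of $\kappa$.

(a) Let $f:=(\mu\rho^\lambda+\cB)v$, $v_\kappa:=\pk v$ and $N\geq\omega_0$. Then
$$(N+\mu\rho_\kappa^\lambda+\ell_\kappa L_\kappa)v_\kappa=\ell_\kappa\big(\pk f+[\cB,\pk]v-P_\kappa v_\kappa\big)+Nv_\kappa.$$
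Apply Proposition~\ref{euclid} with $\zeta=N+\mu\rho_\kappa^\lambda$, for which $|\zeta|\geq\max\{N,|\mu|\rho_\kappa^\lambda\}$. Multiply by $c_\kappa$ and sum the $p$-th powers. By \eqref{loc},
$$\|v\|_{(2)}+N^{1/2}\|v\|_{(1)}+|\mu|\,\|\rho^\lambda v\|_{(0)}\leq C\big(\|f\|_{(0)}+\|v\|_{(1)}+N\|v\|_{(0)}\big),$$
with $C$ independent of $N$ and $\mu$. Fixing $N\geq C^2$ proves (a).

(b) For $f\in F_0$ and $t\geq\omega_0$, let $w_\kappa:=(t+L_\kappa)^{-1}(\pk f)$ and $R_tf:=\sum_\kappa\pk w_\kappa$. By Proposition~\ref{euclid}, \eqref{sum} and \eqref{loc}, the series converges in $F_2$, and
$$(t+\cB)R_tf-f=\sum_\kappa\big(\pk P_\kappa w_\kappa+[\cB,\pk]w_\kappa\big)$$
has $F_0$-norm at most $Ct^{-1/2}\|f\|_{(0)}$. Thus $(t+\cB)R_t$ is invertible on $F_0$ for large $t$.
\end{proof}

\subsection{\bf The zero order estimate}
For a real $C^1$ vector field $Z$ on $\M$, define
\begin{equation}\label{qZ}
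q_Z:=\Rp q-\frac{|\Rp Y-Z|^2}{4(p-1)}-\frac{|\Ip Y|^2}{4}-\frac{\rho}{p}\div Z.
\end{equation}

\begin{lem}\label{zero}
For $v\in\cD_0$, with $|v|^{p-2}v:=0$ where $v=0$,
$$\Rp\int_\M(\cB v\,|\,|v|^{p-2}v)\,d\nu\geq\int_\M q_Z|v|^p\,d\nu.$$
\end{lem}
\begin{proof}
Let $w:=(|v|^2+\varepsilon^2)^{1/2}$ with $\varepsilon>0$. Define real one-forms $\xi,\eta$ by
$$(\nabla_Uv|v)=w\,(\xi(U)+i\eta(U))$$
for real vectors $U$. Then $\xi=dw$ and $|\xi|^2+|\eta|^2\leq|\nabla v|^2$. Therefore
$$\Rp\big(\nabla v\,|\,\nabla(w^{p-2}v)\big)=w^{p-2}\big(|\nabla v|^2+(p-2)|\xi|^2\big)\geq w^{p-2}\big((p-1)|\xi|^2+|\eta|^2\big).$$
Since $v=0$ on $\partial\M$, integration by parts gives
\begin{align*}
\Rp\int(\cB v|w^{p-2}v)\,d\nu\geq\int w^{p-2}\Big\{&(p-1)\rho^2|\xi|^2+\rho w\,\xi(\Rp Y-Z)\\
&+\rho^2|\eta|^2-\rho w\,\eta(\Ip Y)\\
&+\rho w\,\xi(Z)+\Rp q\,|v|^2\Big\}\,d\nu,
\end{align*}
all integrals being taken over the support of $v$. Completing the squares, we bound the first two lines in the braces from below by
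$$-\frac{|\Rp Y-Z|^2}{4(p-1)}\,w^2\qquad\text{and}\qquad-\frac{|\Ip Y|^2}{4}\,w^2.$$
In the third line, the divergence theorem yields
$$\int\rho w^{p-1}\xi(Z)\,d\nu=\frac1p\int\nabla_Z(w^p-\varepsilon^p)\,dV_g=-\int\frac\rho p(\div Z)(w^p-\varepsilon^p)\,d\nu.$$
Now let $\varepsilon\to0$ and use dominated convergence.
\end{proof}

\begin{theorem}\label{resolvent}
Suppose that $q_Z+\omega\rho^\lambda\geq\delta$ a.e.\ on $\M$ for some real $C^1$ vector field $Z$ and some $\omega,\delta>0$. Then $\mu\rho^\lambda+\cB:F_2\to F_0$ is bijective for $\Rp\mu\geq\omega$, and
$$\|v\|_{(2)}+|\mu|\,\|\rho^\lambda v\|_{(0)}\leq C\|(\mu\rho^\lambda+\cB)v\|_{(0)},\qquad v\in F_2,$$
with $C$ independent of $\mu$.
\end{theorem}
\begin{proof}
Let $t\geq0$, $v\in\cD_0$ and $f:=(t+\mu\rho^\lambda+\cB)v$. By Lemma~\ref{zero} and H\"older's inequality,
$$(\delta+t)\|v\|_{(0)}^p\leq\Rp\int_\M(f\,|\,|v|^{p-2}v)\,d\nu\leq\|f\|_{(0)}\|v\|_{(0)}^{p-1}.$$
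Hence Lemma~\ref{local}(a) gives
$$\|v\|_{(2)}+|\mu|\,\|\rho^\lambda v\|_{(0)}\leq C\big(\|f\|_{(0)}+(1+t)\|v\|_{(0)}\big)\leq C'\|f\|_{(0)},$$
uniformly in $t$ and $\mu$. By density this holds on $F_2$, and $t=0$ is the asserted estimate. For fixed $\mu$, the operator $\mu\rho^\lambda+\cB$ is again of the form \eqref{B}, because $\rho^\lambda\leq1$. So $t+\mu\rho^\lambda+\cB$ is onto for large $t$ by Lemma~\ref{local}(b), and for $t=0$ by (F1).
\end{proof}

\section{\bf Generation on singular manifolds with $\sH_\lambda$-ends}

\subsection{\bf The main theorem}
In the terminology of \cite{Shao}, a singular manifold has {\em property $\sH_\lambda$} if some real $C^2$ function $h$ satisfies
\begin{equation}\label{H}
\rho|\gd h|\sim1,\qquad\rho^\lambda\div(\rho^{2-\lambda}\gd h)\sim1.
\end{equation}
We say that $\M$ has {\em $\sH_\lambda$-ends} if it is covered by closed subsets $G_0,\dots,G_n$, each an $m$-dimensional manifold, with the following properties: $G_0$ is uniformly regular, the $(G_i,g;\rho)$ with $i\geq1$ are disjoint singular manifolds with property $\sH_\lambda$, and $G_0\cap G_i\subset\partial G_0\cap\partial G_i$.

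Given $\lambda'\in\R$ and an operator \eqref{A} satisfying (A1), put
\begin{equation}\label{sq}
\begin{aligned}
s&:=\lambda'-\lambda+\tau-\sigma+1/p,\\
q&:=s(1-\lambda-s)|\nabla\rho|^2+s\rho\Delta\rho-s\nabla_{b_1}\rho+b_0.
\end{aligned}
\end{equation}
Thus $q=\rho^{s+\lambda}\cA(\rho^{-s})$, with $\cA$ acting on scalars. The positivity condition reads as follows.
\begin{itemize}
\item[(A2)] There are $\delta,r_1>0$ and a real $C^1$ vector field $X$ on $\M$, with $|X|$ and $\div X$ bounded, such that
$$\Rp q-\frac{|\Rp b_1-X|^2}{4(p-1)}-\frac{|\Ip b_1|^2}{4}\geq\delta\qquad\text{a.e.\ on }\M_{r_1}.$$
\end{itemize}
If $b_1$ is real and $C^1$ with bounded divergence, we may take $X=b_1$. Then (A2) just says that $\Rp q\geq\delta$ near the singularities. The condition is void if $\inf\rho>0$, and it always holds after a large multiple of $\rho^{-\lambda}$ is added to $a_0$.

\begin{theorem}\label{main}
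Let $(\M,g;\rho)$ be a singular manifold with $\rho\leq1$ which satisfies {\rm(E)}.
\begin{itemize}
\item[(a)] Let $\lambda\neq1$. For all small $r_0>0$, the function $h:=\sg(1-\lambda)\log\rho$ satisfies \eqref{H} on $\{\rho\leq r_0\}$. If $S_{r_0}\cap\partial\M=\emptyset$ for one such $r_0$, then $\M$ has $\sH_\lambda$-ends.
\item[(b)] Let $\lambda'\in\R$, $1<p<\infty$, and let $V$ be any tensor bundle. Assume {\rm(A1)}, and also {\rm(A2)} if $\lambda>0$. Then
$$\cA\in\cH\big(\mathring W^{2,\lambda'-\lambda}_p(\M,V),L^{\lambda'}_p(\M,V)\big).$$
\end{itemize}
\end{theorem}
\begin{proof}
(a) As in \cite{Shao}, the first assertion follows from (E) and the identities
$$\rho|\gd h|=|\nabla\rho|,\qquad\rho^\lambda\div(\rho^{2-\lambda}\gd h)=|1-\lambda||\nabla\rho|^2+\sg(1-\lambda)\rho\Delta\rho.$$
If $S_{r_0}$ misses $\partial\M$, it is a compact hypersurface in the interior. It cuts $\M$ into the manifolds with boundary $G_0:=\{\rho\geq r_0\}$ and $G_1:=\{\rho\leq r_0\}$; we omit $G_1$ if it is empty.

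To obtain an atlas of $G_i$, keep the patches contained in $G_i\setminus S_{r_0}$. Only finitely many patches meet $S_{r_0}$, so the shrunken patches that we keep cover $G_i$ outside a compact set. Cover that set by the shrunken patches of finitely many new charts of $G_i$. Choose each new chart to extend smoothly to the closure of its patch, and this closure to be compact in one old patch. Then (M1)--(M3) persist. On $G_0$ they also hold with $\rho$ replaced by $1$, since $r_0\leq\rho\leq1$ there.

(b) The map $f\mapsto\rho^{s+\lambda}f$ is an isometry of $L_p^{\lambda'}(\M,V)$ onto $F_0$. By \eqref{rho} and the product rule, $u\mapsto v:=\rho^su$ is an isomorphism of $\mathring W_p^{2,\lambda'-\lambda}(\M,V)$ onto $F_2$. The product rule also gives
\begin{equation}\label{conj}
\rho^{s+\lambda}(\mu+\cA)u=(\mu\rho^\lambda+\cB)v,
\end{equation}
where $\cB$ is the operator \eqref{B} with $q$ from \eqref{sq} and $Y:=b_1+(2s+\lambda-1)\gd\rho$. Set
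$$Z:=X+(2s+\lambda-1)\gd\rho,$$
with $X:=0$ if $\lambda=0$. By (E) and \eqref{rho}, $\Delta\rho$ is bounded on all of $\M$. Hence $q_Z$ is bounded, and it differs from the left side of (A2) by $O(\rho)$.

If $\lambda>0$, it follows that $q_Z\geq\delta/2$ on $\M_{r_2}$ for some $r_2>0$. Outside this set $\rho^\lambda\geq r_2^\lambda$. So $q_Z+\omega\rho^\lambda$ has a positive lower bound on $\M$ for large $\omega$. If $\lambda=0$, this follows from the boundedness of $q_Z$ alone. By Theorem~\ref{resolvent} and \eqref{conj}, $\mu+\cA$ is bijective for $\Rp\mu\geq\omega$, and
$$\|u\|_{2,p;\lambda'-\lambda}+|\mu|\,\|u\|_{0,p;\lambda'}\leq C\|(\mu+\cA)u\|_{0,p;\lambda'}.$$
The domain embeds densely in $L_p^{\lambda'}(\M,V)$, since $\rho^\lambda\leq1$ and $\cD_0$ is dense in both. Now apply (F2).
\end{proof}

\begin{remark}
The proof of (a) in \cite{Shao} also cuts along $S_{r_0}$. When this set meets $\partial\M$, the pieces can have corners, and we claim only \eqref{H}. Part (b) needs no such proviso. Of condition (E), it uses only the bound on $\Delta\rho$.
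\end{remark}

\subsection{\bf Sharpness}
In this subsection we assume (E), and that $\partial\M=\emptyset$, $\inf\rho=0$, $\lambda>0$ and $V=\C$.

\begin{lem}\label{volume}
The sets $\{t_1\leq\rho\leq t_2\}$ with $0<t_1<t_2<r$ are compact. Moreover, uniformly for Borel functions $\phi\geq0$,
$$\int_{\M_r}\phi(\rho)\,d\nu\sim\int_0^r\phi(t)\,\frac{dt}t.$$
\end{lem}
\begin{proof}
Along the flow of $\gd\rho/|\nabla\rho|^2$, the function $\rho$ grows at unit rate. On $\{t_1\leq\rho\leq t_2\}$ this field is bounded in the complete metric $g/\rho^2$. So the flow identifies $\M_r$ with $(0,r)\times S_{r/2}$, with $\rho$ as first coordinate, and $S_{r/2}$ is compact and nonempty. Let $\Phi(t):=\int_{S_t}|\nabla\rho|\,dS>0$. By the divergence theorem and the coarea formula,
$$|\Phi'(t)|=\Big|\int_{S_t}\frac{\Delta\rho}{|\nabla\rho|}\,dS\Big|\leq C\Phi(t).$$
Hence $\int_{S_t}|\nabla\rho|^{-1}dS\sim\Phi(t)\sim1$ on $(0,r)$, and the coarea formula gives the claim.
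\end{proof}

\begin{theorem}\label{sharp}
Assume {\rm(A1)}, and that for some $\beta_0,\beta_1\in\R$
$$|b_1-\beta_1\gd\rho|+\big|b_0-\beta_0|\nabla\rho|^2\big|\to0\qquad\text{uniformly as }\rho\to0.$$
Let $I(z):=z(1-\lambda-\beta_1-z)+\beta_0$ and $s=\lambda'-\lambda+1/p$.
\begin{itemize}
\item[(a)] If $I(s)>0$, then \eqref{gen} holds.
\item[(b)] If $I(s)=0$, then \eqref{gen} fails.
\item[(c)] If $I$ has two distinct real zeros, then \eqref{gen} holds if and only if $I(s)>0$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) By \eqref{sq}, $q=I(s)|\nabla\rho|^2+o(1)$ as $\rho\to0$. So (A2) holds with $X=\beta_1\gd\rho$.

(b) We show that for no $\mu\in\C$ is there an estimate
\begin{equation}\label{weak}
\|u\|_{0,p;\lambda'-\lambda}\leq C\|(\mu+\cA)u\|_{0,p;\lambda'},\qquad u\in\cD_0.
\end{equation}
By \eqref{conj}, it would mean $\|v\|_{(0)}\leq C\|(\mu\rho^\lambda+\cB)v\|_{(0)}$ on $\cD_0$. Choose $0\neq\chi\in C_c^\infty((-2,-1))$ and put $v_n:=\chi(n^{-1}\log\rho)$ for large $n$. It is supported in $K_n:=\{e^{-2n}\leq\rho\leq e^{-n}\}$. Lemma~\ref{volume} shows that $v_n\in\cD_0$ and $\|v_n\|_{(0)}^p\sim n\sim\nu(K_n)$. By \eqref{rho}, $\rho|\nabla v_n|+\rho^2|\nabla^2v_n|\leq C/n$. Since $I(s)=0$ and $\lambda>0$, we also have $\|q+\mu\rho^\lambda\|_{L_\infty(K_n)}\to0$. Thus $\|(\mu\rho^\lambda+\cB)v_n\|_{(0)}^p=o(n)$, which rules out \eqref{weak}.

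(c) Suppose that \eqref{gen} holds for a weight $\lambda_1'$ whose exponent $s_1$ satisfies $I(s_1)<0$. By (a), it also holds for a weight $\lambda_0'$ with $I(s_0)>0$. Fix $\mu$ so large that $\mu+\cA$ is invertible for both weights. The spaces increase with the weight, because $\rho\leq1$. Hence one of the two inverses is a restriction of the other. By (F3), \eqref{weak} holds for every $\lambda'$ between $\lambda_0'$ and $\lambda_1'$. One of these weights has $I(s)=0$, contrary to the proof of (b).
\end{proof}

In particular, on each of these manifolds and for all $\lambda>0$, $\lambda'$ and $p$, the coefficients $a_1=0$ and $a_0=s(s+\lambda-1)\rho^{-\lambda}|\nabla\rho|^2$ satisfy (A1) and violate \eqref{gen}. So \cite[Theorem~5.18(b)]{Shao} cannot be repaired by a restriction on the weight that ignores the coefficients.

\begin{remark}\label{error}
In \cite[Section~5]{Shao}, $\cA$ is conjugated by a power $\rho^\zeta$. Condition (H3) there is claimed to hold when $|\Ip\zeta|$ is large and $\alpha:=\Rp\zeta$ is suitably small. Near an endpoint of an interval, with $a_1=a_0=0$ and $V=\C$, inequality (5.4) of that condition requires
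$$|t-2\zeta|^2<4\Rp\big((\lambda-1)\zeta-\zeta^2\big),\qquad t\in\{2\lambda',2\lambda'-\lambda\}.$$
The imaginary part of $\zeta$ cancels, leaving $(t-2\alpha)^2<4\alpha(\lambda-1-\alpha)$. In the example \eqref{counter}, the value $t=-2$ turns this into $2\alpha^2+\alpha+1<0$, which has no real solution.
\end{remark}

\section{\bf Applications}

\subsection{\bf The Laplace-Beltrami operator}
If $b_0$ and $b_1$ tend to zero at the singularities, then $q=s(1-\lambda-s)|\nabla\rho|^2+o(1)$. The inequality $s(1-\lambda-s)>0$ is exactly \eqref{range}. Theorem~\ref{main} with $X=0$ and Theorem~\ref{sharp}(c) therefore give the following.

\begin{cor}
Assume {\rm(E)}, {\rm(A1)}, $0<\lambda\neq1$, and $|b_1|+|b_0|\to0$ uniformly as $\rho\to0$. Then \eqref{range} implies \eqref{gen}. If $\partial\M=\emptyset$, $\inf\rho=0$ and $V=\C$, then \eqref{range} and \eqref{gen} are equivalent.
\end{cor}

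In the latter situation, the case $\lambda=2$ shows that $\Delta$ with domain $\mathring W_p^{2,\lambda'-2}(\M)$ generates a strongly continuous analytic semigroup on $L_p^{\lambda'}(\M)$ if and only if
$$p-1<p\lambda'<2p-1.$$
Up to notation, this is the range found for the half space in \cite{Kry99}.

\subsection{\bf Degenerate and singular operators on domains}
Let $\Omega$ and $\rho$ be as in the introduction, and let $\lambda>0$. The scalar operator $\cA=-\rho^{2-\lambda}\Delta$ has the form \eqref{A} with $b_1=(2-\lambda)\gd\rho$ and $b_0=0$. Thus $I(z)=-z(z+1)$. By Theorem~\ref{sharp}(c), \eqref{gen} holds if and only if
$$\lambda-1<\lambda'+1/p<\lambda.$$
This includes the first order degeneracy $\lambda=1$. For $\lambda=0$, every weight is admissible by Theorem~\ref{main}(b), in agreement with \cite{Ama13b}.

\end{document}
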